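\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand\thethm{\Alph{thm}}

\newcommand{\add}{\operatorname{add}}
\newcommand{\gd}{\operatorname{gldim}}
\newcommand{\dm}{\operatorname{domdim}}
\newcommand{\rig}{\operatorname{rigdim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Db}[1]{\mathcal D^b(#1)}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Traces, gradings and finiteness of rigidity dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
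The rigidity dimension of an algebra measures how rigid a generator-cogenerator can be when its endomorphism ring has finite global dimension. Finiteness has been deduced from homological conjectures, one of which is now known to fail. We give unconditional bounds in terms of traces, of gradings and of twisted cohomology operators. They apply to classes of Hopf algebras, without finite generation of cohomology, to trivial extensions coming from projective varieties, and to positively graded resolutions. We also show that a resolution of a self-injective algebra cannot be improved beyond its global dimension by enlarging its derived category. Finiteness for all non-semisimple algebras is not settled.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

Let $A$ be a finite-dimensional algebra over an algebraically closed field $k$. An $A$-module $M$ is \emph{$n$-rigid} if $\Ext^i_A(M,M)=0$ for $1\leq i\leq n$. Endomorphism rings of rigid generator-cogenerators include Schur algebras and higher Auslander algebras. Chen and Koenig \cite{CK} studied when such rings are Gorenstein or have small global dimension. A question that precedes theirs is how large $n$ can be, once $A$ is fixed and the global dimension is required to be finite. Chen, Fang, Kerner, Koenig and Yamagata \cite{CFKKY} turned this question into an invariant.

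\begin{Def}
A \emph{resolution} of $A$ is an algebra $\Lambda=\End_A(M)$ of finite global dimension, where $M$ is a generator-cogenerator. The \emph{rigidity dimension} $\rig(A)$ is the supremum of the dominant dimensions of all resolutions of $A$.
\end{Def}

The basic problem is whether $\rig(A)$ is finite for every non-semisimple $A$. Finiteness implies that $A$ has maximal $n$-orthogonal modules \cite{Iy} for only finitely many $n$. In \cite[Section 3]{CFKKY}, finiteness is proved when $\Ext^i_A(DA,A)\neq 0$ for some $i>0$, and when Hochschild cohomology contains a non-nilpotent element of positive degree. It is also deduced from Yamagata's conjecture and, for algebras that are not self-injective, from Tachikawa's first conjecture. The latter is false, by \cite{OA} together with \cite[Theorem 1.1]{EM}. Moreover, by \cite{OA} a non-projective generator over a symmetric algebra can be $n$-rigid for all $n$.

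This article does not solve the problem in general. It proves four bounds, each without assuming any conjecture.
\medskip

\emph{Traces.}

A cohomology class can force self-extensions even when it is nilpotent, provided a trace detects it. We write $\Aut^\circ(A)$ for the identity component of the group of algebra automorphisms of $A$. It contains the inner automorphisms.

\begin{thm}\label{A}
$(1)$ Let $A$ be a finite-dimensional Hopf algebra whose antipode $S$ satisfies $S^2\in\Aut^\circ(A)$, for instance a pivotal Hopf algebra. If $\Ext^h_A(k,k)\neq 0$ for some $h\geq 1$, then $\rig(A)\leq h+1$.

$(2)$ Let $B$ be the endomorphism algebra of a tilting bundle on a connected smooth projective variety of dimension $d$. Then the trivial extension $T(B)=B\ltimes DB$ satisfies $\rig(T(B))\leq (d+1)(d+2)$.
\end{thm}

Part (1) needs a single non-zero cohomology group. In particular, it does not need the finite generation of cohomology conjectured in \cite{EO}. Such a group exists for local and for positively graded non-semisimple Hopf algebras (Corollary \ref{hopf}).
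\medskip

\emph{Gradings.}

An algebra $A=A_0\oplus\cdots\oplus A_a$ is \emph{positively graded} if $A_0$ is semisimple. The \emph{width} of an indecomposable graded module is the difference between its highest and its lowest degree.

\begin{thm}\label{B}
Let $A=A_0\oplus\cdots\oplus A_a$ be a non-semisimple positively graded algebra with $l$ simple modules.

$(1)$ If all indecomposable $1$-rigid graded $A$-modules have width at most $w$, then $\rig(A)\leq 2(al+w)+1$.

$(2)$ If $M$ is a non-projective graded generator-cogenerator such that $\Lambda=\End_A(M)$ is positively graded, then $\dm(\Lambda)\leq a(l+1)+1$.
\end{thm}

Thus the problem has a positive answer when only positively graded resolutions of a given graded algebra are admitted. Both parts follow from one inequality (Proposition \ref{ineq}), which is sharp.
\medskip

\emph{Twisted cohomology operators.}

For an automorphism $\sigma$ of $A$, let ${}_\sigma(-)$ be the twist by $\sigma$. Put $T={}_\sigma(-)[h]$, a functor on the bounded derived category $\Db A$. A natural transformation $\xi:\mathrm{id}\to T$ is called a \emph{$\sigma$-twisted operator of degree $h$}. Its powers are $\xi^{(r)}_X=\xi_{T^{r-1}X}\circ\cdots\circ\xi_{TX}\circ\xi_X$. It is \emph{non-nilpotent} if there is an object $X$ with $\xi^{(r)}_X\neq 0$ for all $r$.

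\begin{thm}\label{C}
Suppose that $A$ has a non-nilpotent $\sigma$-twisted operator of degree $h\geq 1$. Let $c$ be the order of $\sigma$ in the finite group $\Aut(A)/\Aut^\circ(A)$. Then $\rig(A)\leq ch+1$.
\end{thm}

Here $\sigma$ itself may have infinite order. It follows that quantum complete intersections have rigidity dimension at most three, and that algebras with periodic simple modules have finite rigidity dimension (Corollaries \ref{skew} and \ref{periodic}).
\medskip

\emph{Comparing resolutions.}

For a resolution $\End_A(M)$ of a self-injective algebra, the module $\Hom_A(M,A)$ is an additive generator of the projective-injective modules.

\begin{thm}\label{D}
Let $A$ be a basic non-semisimple self-injective algebra with resolutions $\Lambda_0=\End_A(M_0)$ and $\Lambda=\End_A(M)$. Set $P_0=\Hom_A(M_0,A)$ and $P=\Hom_A(M,A)$. Suppose that $F:\Db{\Lambda_0}\to\Db\Lambda$ is a faithful triangle functor with $FP_0\simeq P$, which is bijective on $\Hom(P_0,L)$ for every object $L$. Then
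$$\dm(\Lambda)\leq\gd(\Lambda_0).$$
\end{thm}

In particular, resolutions of unbounded dominant dimension cannot be produced from one resolution by tilting and by adding semi-orthogonal components, while keeping the projective-injective modules.
\medskip

\emph{Comparison with related results:}
The closest earlier work is \cite{CFKKY}. Its Hochschild cohomology bound corresponds to the case $\sigma=\mathrm{id}$ of Theorem \ref{C}. For group algebras, its bound uses the first non-nilpotent class in group cohomology, where Theorem \ref{A}(1) uses the first non-zero class. Splitting off the unit object by a trace is a classical device, see \cite{BC} for groups and \cite[Lemma 10.1.3]{HL} for sheaves. The use of graded Cartan matrices goes back to Wilson's proof \cite{Wi} of the Nakayama conjecture for graded algebras; Theorem \ref{B}(2) is an effective form of his result. The invariance of rigid modules under connected groups is a well-known consequence of Voigt's lemma. For Igusa--Todorov algebras, a finite test for self-extensions has been obtained by other methods in \cite{ZZ}.
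\medskip

The \emph{structure of this article} is as follows: Section \ref{s2} recalls the facts needed. Sections \ref{s3} to \ref{s6} prove Theorems \ref{A} to \ref{D}, in this order.

\section{Preliminaries}\label{s2}

The field $k$ is algebraically closed and $D=\Hom_k(-,k)$. Modules are finite-dimensional left modules, and endomorphism rings act on the right. The symbol $g\circ f$ means first $f$, then $g$. Functors are $k$-linear.

\subsection{Resolutions by a generator.}

By M\"uller's theorem \cite[Lemma 3]{Mu}, a generator-cogenerator $M$ is $n$-rigid if and only if $\dm\End_A(M)\geq n+2$. So $\rig(A)\leq h+1$ holds exactly when no resolution of $A$ comes from an $h$-rigid module. Rigidity dimension is a Morita invariant, and on a product of algebras it is the minimum over the factors.

An \emph{$M$-resolution} of a module $X$ is an exact sequence
$$0\lra M^{r}\lra\cdots\lra M^1\lra M^0\lra X\lra 0$$
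with all $M^i\in\add(M)$ that stays exact under $\Hom_A(M,-)$.

\begin{Lem}\label{res}
If $\Lambda=\End_A(M)$ is a resolution of $A$, then every $A$-module $X$ has an $M$-resolution. If $A$, $X$ and the indecomposable summands of $M$ are graded, it can be chosen graded, with terms that are sums of shifts of these summands.
\end{Lem}

\emph{Proof.} Take a minimal (graded) projective resolution of the $\Lambda$-module $\Hom_A(M,X)$. It is finite, and it is the image under $\Hom_A(M,-)$ of a complex of the required shape. This complex is exact because $A\in\add(M)$. $\square$

\subsection{Rigid modules and connected groups.}

\begin{Lem}\label{voigt}
Let $X$ be a $1$-rigid $A$-module.

$(1)$ ${}_\sigma X\simeq X$ for every $\sigma\in\Aut^\circ(A)$.

$(2)$ If $A$ is $\mathbb Z$-graded, then $X$ admits a grading.
\end{Lem}

\emph{Proof.} (1) By Voigt's lemma (see \cite{Ga}), the isomorphism class of $X$ is open in the variety of $A$-module structures on its underlying space. Hence the $\sigma$ with ${}_\sigma X\simeq X$ form an open subgroup of $\Aut(A)$. Such a subgroup contains $\Aut^\circ(A)$.

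(2) For $t\in k^\times$, let $\sigma_t$ act on $A_i$ as $t^i$. The pairs $(g,t)\in\mathrm{GL}(X)\times k^\times$ with $g(bv)=\sigma_t(b)g(v)$ for all $b\in A$ and $v\in X$ form a linear algebraic group. By (1) it maps onto $k^\times$, and then so does a maximal torus. Thus it has a cocharacter whose second component is $t\mapsto t^N$ with $N\geq1$. The weight spaces $X_j$ of this cocharacter satisfy $A_iX_j\subseteq X_{j+Ni}$. Placing $X_j$ in degree $\lfloor j/N\rfloor$ defines a grading. $\square$

\section{Traces and self-extensions}\label{s3}

\subsection{Introduction.}

In both parts of Theorem \ref{A}, finite global dimension yields a module in $\add(M)$ on which some trace is non-zero. The cohomology of the unit object is then a direct summand of the self-extensions of this module.

\subsection{Proof of Theorem \ref{A}(1).}

Assume that $\End_A(M)$ is a resolution and that $M$ is $h$-rigid. Write $X'$ for the twist of a module $X$ by $S^2$. By Lemma \ref{voigt}(1), $M'\simeq M$.

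\emph{Claim.} There are $X\in\add(M)$ and a homomorphism $f:X\to X'$ whose trace, as a linear endomorphism of $X$, is non-zero.

Choose an $M$-resolution $M^\bullet\to k$ of the trivial module. Since $M'\simeq M$ and $k'=k$, its twist $(M^\bullet)'\to k$ is an $M$-resolution as well. So the identity of $k$ lifts to a chain map $f^\bullet:M^\bullet\to(M^\bullet)'$. The two complexes have the same underlying complex of vector spaces, and $f^\bullet$ induces the identity on its one-dimensional homology. Hence $\sum_i(-1)^i\tr(f^i)=1$, which proves the claim.

Let $A$ act on $\End_k(X)$ by $b\cdot g=\sum b_{(1)}\circ g\circ S(b_{(2)})$. The identity map spans a trivial submodule. The linear form $\theta(g)=\tr(f\circ g)$ is $A$-linear: since $f\circ b=S^2(b)\circ f$, we get
$$\theta(b\cdot g)=\sum\tr\big(S(b_{(2)})S^2(b_{(1)})\circ f\circ g\big)
=\sum\tr\big(S(S(b_{(1)})b_{(2)})\circ f\circ g\big)=\varepsilon(b)\theta(g).$$
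As $\theta(\mathrm{id})=\tr(f)\neq0$, the trivial module is a direct summand of $\End_k(X)$.

The exact functor $-\otimes_kX$ has the exact right adjoint $\Hom_k(X,-)$. Therefore
$$\Ext^h_A(X,X)\simeq\Ext^h_A(k,\End_k(X)).$$
This space contains $\Ext^h_A(k,k)\neq0$, a contradiction. $\square$

\subsection{Proof of Theorem \ref{A}(2).}

Let $Y$ be the variety and $\omega$ its canonical bundle. The algebra $B$ has finite global dimension, and $\Db B\simeq\Db{\operatorname{coh}Y}$. For $E\in\Db{\operatorname{coh}Y}$, the composite of the unit map and the trace map
$$\mathcal O_Y\lra E\otimes^{\mathbf L}E^\vee\lra\mathcal O_Y$$
is multiplication by the rank of $E$, see \cite[Lemma 10.1.3]{HL}. So, if this rank is non-zero in $k$, there are injections
$$(\ast)\qquad H^q(Y,\omega^j)\hookrightarrow\Hom(E,E\otimes\omega^j[q])\quad\text{for all }q,j\in\mathbb Z.$$

\emph{Claim.} There are $1\leq r\leq d+1$ and $0\leq q\leq d$ with $H^q(Y,\omega^{-r})\neq0$.

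The indecomposable summands of the tilting bundle generate the Grothendieck group of $Y$. Hence one of them has non-zero rank in $k$. Now $(\ast)$ gives $H^q(Y,\mathcal O_Y)=0$ for $q>0$. Thus $r\mapsto\chi(\omega^{-r})$ is a polynomial of degree at most $d$ with value $1$ at $r=0$. It cannot vanish at all of $1,\dots,d+1$. This proves the claim.

Grade $A=T(B)$ by putting $B$ in degree $0$ and $DB$ in degree $1$. By Happel's theorem \cite[Chapter II]{Ha}, the stable category of graded $A$-modules is triangle equivalent to $\Db B$. The graded Nakayama functor of $A$ is a degree shift $G$ by one step. So the Serre functor of this stable category is $G[-1]$. By uniqueness of Serre functors, $G$ corresponds to $-\otimes\omega[d+1]$. If a graded module $X$ corresponds to $E\in\Db{\operatorname{coh}Y}$, we obtain
$$(\ast\ast)\qquad\Ext^i_A(X,X)\simeq\bigoplus_{j\in\mathbb Z}\Hom\big(E,E\otimes\omega^j[i+j(d+1)]\big)\quad\text{for }i\geq1.$$

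Set $h=q+r(d+1)$, with $q$ and $r$ as in the claim. Assume that $\End_A(M)$ is a resolution and that $M$ is $h$-rigid. By Lemma \ref{voigt}(2), the indecomposable summands of $M$ can be graded. Assign to a graded module the rank of the corresponding complex on $Y$. This function is additive on exact sequences, it is preserved by $G$ up to sign, and it takes the value $1$. By Lemma \ref{res}, some indecomposable summand $X$ of $M$ has non-zero rank in $k$. Then $(\ast)$ and $(\ast\ast)$ with $j=-r$ show that $\Ext^h_A(X,X)\neq0$, a contradiction. Hence
$$\rig(A)\leq h+1\leq d+(d+1)^2+1=(d+1)(d+2).\qquad\square$$

\section{Graded algebras}\label{s4}

\subsection{Introduction.}

The Euler form of $A$ has rank $l$. If $M$ is highly rigid, then the graded Cartan matrix of $\End_A(M)$ is close to a matrix of Euler forms, so its determinant has low degree. Proposition \ref{ineq} makes this precise, and Theorem \ref{B} follows from it.

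\subsection{An inequality.}

Throughout this section, $A$ is as in Theorem \ref{B}. We may assume that $A$ is basic, with primitive idempotents $e_1,\dots,e_l\in A_0$. Let $s(i)$ be the lowest degree occurring in $\Tor^A_i(A_0,A_0)$, with $s(i)=\infty$ if this space is zero. Minimality of projective resolutions gives $s(i+1)\geq s(i)+1$, so $s(i)\geq i$.

For a graded module $X\neq0$, let $\min X$ and $\max X$ be its lowest and highest degree, and put $w(X)=\max X-\min X$. Homomorphisms of degree $j$ raise degrees by $j$. For a graded vector space $V$, set $[V]=\sum_j\dim V_j\,t^j$.

\begin{Prop}\label{ineq}
Let $M=\bigoplus_{u=1}^{l+r}M_u$ be an $n$-rigid graded module, where $n\geq0$, $r\geq1$, all $M_u$ are non-zero, and $M_u=Ae_u$ for $u\leq l$. Let $H$ be the matrix with entries $H_{uv}=[\Hom_A(M_u,M_v)]$. If $\det H\neq0$, then
$$r\cdot s(n+1)\;\leq\;\sum_{u=1}^{l+r}w(M_u)-\deg\det H.$$
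\end{Prop}

\emph{Proof.} Let $X$ and $Z$ be graded modules, and let $P_\bullet$ be a minimal graded projective resolution of $X$. Filtering $X$ by simple modules shows that $P_i$ is generated in degrees at least $\min X+s(i)$. Hence $\Hom_A(P_i,Z)$ and $\Ext^i_A(X,Z)$ live in degrees at most $\max Z-\min X-s(i)$. So in the ring $\mathbb Z((t^{-1}))$ we have
$$\sum_{i\geq0}(-1)^i[\Ext^i_A(X,Z)]=\sum_{i\geq0}(-1)^i[\Hom_A(P_i,Z)]
=\sum_{p=1}^{l}c_p(X)\,[\Hom_A(Ae_p,Z)],$$
where the series $c_p(X)$ do not depend on $Z$.

For each $u>l$ and each $p\leq l$, subtract $c_p(M_u)$ times row $p$ from row $u$ of $H$. The determinant does not change. Since $M$ is $n$-rigid, the new entry in position $(u,v)$ is
$$-\sum_{i>n}(-1)^i[\Ext^i_A(M_u,M_v)].$$
Its degree is at most $\max M_v-\min M_u-s(n+1)$. In particular, $s(n+1)$ is finite, as otherwise a row would vanish. For $u\leq l$, the entry in position $(u,v)$ has degree at most $\max M_v-\min M_u$. So every term in the expansion of the determinant has degree at most $\sum_uw(M_u)-r\cdot s(n+1)$. $\square$

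\subsection{Proof of Theorem \ref{B}.}

(1) Let $\End_A(M)$ be a resolution, with $M$ basic and $n$-rigid for some $n\geq1$. By Lemma \ref{voigt}(2), its indecomposable summands $M_u$ can be graded. The number $r$ of non-projective summands is positive. Indeed, otherwise $A$ would be self-injective of finite global dimension, hence semisimple.

The matrix $H(1)$ is the Cartan matrix of an algebra of finite global dimension, so $\det H\neq0$. All exponents in $H_{uv}$ are at least $\min M_v-\max M_u$. Therefore $\deg\det H\geq-\sum_uw(M_u)$, and Proposition \ref{ineq} gives
$$r(n+1)\leq2\sum_uw(M_u)\leq2(al+rw).$$
Thus $n+2\leq2(al+w)+1$.

(2) We may assume that $M$ is basic. Let $e\in\Lambda_0$ be the idempotent belonging to its projective summands. These summands are shifts of the modules $Ae_u$, say with tops in degrees $d_u$.

\emph{Claim.} There are an indecomposable non-projective summand $X$ of $M$ and a graded summand $N$ of $M$, consisting of $X$ and the projective summands, such that the sum of the widths of the indecomposable summands of $N$ is at most $a(l+1)$.

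Here we normalise the term \emph{graded generator} in the usual way: it means that $A$, with its given grading, belongs to the graded additive closure of $M$ without shifts. Thus all $d_u$ are zero and $e\Lambda e=A$ as graded algebras. Each $Ae_u$ has width at most $a$, so it suffices to find $X$ with $w(X)\leq a$.

If $A$ is not self-injective, take for $X$ an indecomposable non-projective injective module. The grading of an indecomposable module is unique up to shift and isomorphism \cite{GG}, so $w(X)\leq a$. If $A$ is self-injective, take any indecomposable non-projective summand $X$ of $M$. The spaces $X=\Hom_A(A,X)$ and $\Hom_A(X,A)$ lie in $\Lambda$, so they have no components of negative degree. In particular, $\min X\geq0$. As $X$ embeds into a free module, every non-zero homogeneous element of $X$ has non-zero image under some homogeneous map $X\to A$. Hence $\max X\leq a$. This proves the claim.

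The algebra $\End_A(A\oplus X)$ is a corner of $\Lambda$, so it is basic and positively graded. Its matrix $H$ is therefore polynomial in $t$, with $H(0)$ the identity. Hence $\det H\neq0$ and $\deg\det H\geq0$. If $M$ is $n$-rigid, then Proposition \ref{ineq} with $r=1$ yields $n+1\leq a(l+1)$. The assertion now follows from M\"uller's theorem. $\square$

\subsection{Consequences.}

\begin{Koro}\label{hopf}
Let $A$ be a non-semisimple Hopf algebra with $S^2\in\Aut^\circ(A)$.

$(1)$ If $A$ is local, then $\rig(A)=2$.

$(2)$ If $A$, as an algebra, has a positive grading with top degree $a$ and has $l$ simple modules, then $\rig(A)\leq al+1$.
\end{Koro}

\emph{Proof.} In case (1) we have $\Ext^1_A(k,k)\neq0$, so $\rig(A)\leq2$ by Theorem \ref{A}(1). Rigidity dimension is always at least two \cite[Section 2]{CFKKY}.

In case (2), the algebra $A$ is self-injective and the trivial module is not projective. Pass to the basic algebra of $A$ and place the simple module $k$ in degree zero. Then $\Hom_A(k,A)$ lives in positive degrees. So the matrix $H$ of $A\oplus k$ is polynomial in $t$ and unitriangular at $t=0$. If $k$ is $n$-rigid, Proposition \ref{ineq} gives $n+1\leq al$. Hence $\Ext^h_A(k,k)\neq0$ for some $1\leq h\leq al$, and Theorem \ref{A}(1) applies. $\square$
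\medskip

\emph{Remarks on Proposition \ref{ineq}:}

(1) Equality can occur. Let $A$ be the symmetric Nakayama algebra with $e$ simple modules and Loewy length $e+1$, graded by path length. A simple module $L$ is $(2e-2)$-rigid, and $s(2e-1)=(e-1)(e+1)+1=e^2$. For $M=A\oplus L$, the widths add up to $e^2$. As above, $\deg\det H\geq0$, so both sides of the inequality equal $e^2$.

(2) Suppose that a non-semisimple positively graded algebra has infinite rigidity dimension. By the proof of Theorem \ref{B}(1), the average width of the non-projective summands of $M$ must then grow at least linearly with the rigidity of $M$. Our methods do not exclude this.

\section{Twisted cohomology operators}\label{s5}

\subsection{Introduction.}

An automorphism of infinite order still has a power in $\Aut^\circ(A)$. By Lemma \ref{voigt}, this power fixes every rigid module. So on rigid modules a twisted operator behaves like an untwisted one.

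\subsection{Proof of Theorem \ref{C}.}

Replacing $(\sigma,h,\xi)$ by $(\sigma^c,ch,\xi^{(c)})$, we may assume that $\sigma\in\Aut^\circ(A)$ and $c=1$. Assume that $\End_A(M)$ is a resolution and that $M$ is $h$-rigid. Let $\mathcal X_r$ be the class of all $X\in\Db A$ such that $\xi^{(r)}$ vanishes on $T^jX[i]$ for all $j\geq0$ and $i\in\mathbb Z$.

For $X\in\add(M)$, Lemma \ref{voigt}(1) gives $TX\simeq X[h]$. So $\xi_{T^jX[i]}$ lies in a space isomorphic to $\Ext^h_A(X,X)=0$. Thus $\add(M)\subseteq\mathcal X_1$.

\emph{Claim.} If $X\xrightarrow{f}W\xrightarrow{g}Z\to X[1]$ is a triangle with $Z\in\mathcal X_r$ and $X\in\mathcal X_s$, then $W\in\mathcal X_{r+s}$.

By naturality, $T^r(g)\circ\xi^{(r)}_W=\xi^{(r)}_Z\circ g=0$. So $\xi^{(r)}_W=T^r(f)\circ u$ for some $u:W\to T^rX$. Then
$$\xi^{(r+s)}_W=\xi^{(s)}_{T^rW}\circ T^r(f)\circ u=T^{r+s}(f)\circ\xi^{(s)}_{T^rX}\circ u=0.$$
The same argument applies to all twists and shifts of the triangle, which proves the claim.

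By Lemma \ref{res}, every module lies in some $\mathcal X_r$. Hence so does every bounded complex. This contradicts the assumption that $\xi$ is non-nilpotent. $\square$

\subsection{Classes of examples.}

\begin{Koro}\label{skew}
Let $B$ be a non-zero finite-dimensional algebra with an automorphism $\alpha$, and let $A=B[x;\alpha]/(x^m)$ with $m\geq2$. Then $\rig(A)$ is finite. If $\alpha^m\in\Aut^\circ(B)$, and the extension of $\alpha^m$ fixing $x$ lies in $\Aut^\circ(A)$, then $\rig(A)\leq3$. In particular, every quantum complete intersection
$$k\langle x_1,\dots,x_r\rangle/(x_i^{m_i},\;x_jx_i-q_{ij}x_ix_j\mid i<j)$$
with $r\geq1$, $m_i\geq2$ and $q_{ij}\in k^\times$ has rigidity dimension at most three.
\end{Koro}

\emph{Proof.} Here $xb=\alpha(b)x$ for $b\in B$. Extend $\alpha$ to $A$ by $\alpha(x)=x$. For every $A$-module $X$, there is a functorial sequence
$$0\lra{}_{\alpha^{-m}}X\xrightarrow{\ \iota\ }A\otimes_B{}_{\alpha^{-1}}X\xrightarrow{\ \delta\ }A\otimes_BX\lra X\lra0,$$
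where $\iota(v)=\sum_{i=0}^{m-1}x^i\otimes x^{m-1-i}v$ and $\delta(y\otimes v)=yx\otimes v-y\otimes xv$. Its restriction to $C=k[x]/(x^m)$ is obtained by applying $-\otimes_CX$ to one period of the bimodule resolution of $C$. In particular, the sequence is exact.

All four functors are exact, so the sequence defines an $\alpha^{-m}$-twisted operator $\xi$ of degree two. Take $X=A/(x)$, whose restriction to $C$ is a sum of copies of the simple module. On this restriction, $\xi$ induces the periodicity class, all of whose powers are non-zero. So Theorem \ref{C} applies.

For a quantum complete intersection, take $x=x_r$. Then $\alpha$ lies in the torus that rescales the generators, and this torus is connected. $\square$

\begin{Koro}\label{periodic}
Let $A$ be a connected non-semisimple algebra all of whose simple modules are $\Omega$-periodic. Then $\rig(A)$ is finite.
\end{Koro}

\emph{Proof.} By \cite[Section 1]{GSS}, the algebra $A$ is self-injective, and for some $h\geq1$ the $h$-th bimodule syzygy of $A$ is the twist of $A$ by an automorphism. The first $h$ terms of the bimodule resolution define a twisted operator of degree $h$. It becomes an isomorphism in the stable category, which is non-zero. So it is non-nilpotent, and Theorem \ref{C} applies. $\square$
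\medskip

\emph{Remarks on Corollaries \ref{skew} and \ref{periodic}:}
Corollary \ref{skew} includes the algebras of \cite{BGMS}, whose Hochschild cohomology is finite-dimensional. These are self-injective, so neither of the two criteria in \cite{CFKKY} applies to them. Corollary \ref{periodic} includes the non-periodic algebras with periodic simple modules constructed in \cite{En}.

\section{Comparing resolutions}\label{s6}

\subsection{Introduction.}

We keep the notation of Theorem \ref{D} and set $d=\dm(\Lambda)$ and $g=\gd(\Lambda_0)$. Let $\nu$ and $\nu_0$ be the derived Nakayama functors of $\Lambda$ and $\Lambda_0$. They are Serre functors. The functor $R=\Hom_\Lambda(P,-)$ maps $\Db\Lambda$ to $\Db A$. As $A$ is basic and self-injective, $\nu P\simeq P$ and $\nu_0P_0\simeq P_0$.

Each application of $\nu$ lets $d$ further degrees of $\Ext_A$ lift to $\Lambda$ (Lemma \ref{lift}). Each application of $\nu_0$ makes a complex at most $g$ degrees longer. A faithful functor allows us to compare these two rates (Lemma \ref{compare}).

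\subsection{Two lemmas.}

\begin{Lem}\label{lift}
For $K\in\Db\Lambda$ there is an integer $c$ such that
$$R:\Hom(\nu^jK,K[i])\lra\Hom(R\nu^jK,RK[i])$$
is bijective whenever $j\geq0$ and $i\leq jd-c$.
\end{Lem}

\emph{Proof.} Let $\mathcal K_m$ consist of the objects whose minimal projective complex has all terms of degree greater than $m$ in $\add(P)$. Equivalently, $U\in\mathcal K_m$ if $\Hom(U,L[i])=0$ for all $i<-m$ and all simple modules $L$ not in the top of $P$. Hence $\mathcal K_m$ is closed under extensions.

Since $\dm(\Lambda^{\rm op})=d$ by \cite[Theorem 4]{Mu}, the first $d$ terms of the minimal projective resolution of $D\Lambda$ are in $\add(P)$. So $\nu\Lambda\in\mathcal K_{-d}$. Together with $\nu P\simeq P$, this gives $\nu\mathcal K_m\subseteq\mathcal K_{m-d}$.

Suppose that $K$ has cohomology only in degrees at least $b$, and let $U\in\mathcal K_m$. Brutal truncation of the minimal projective complex gives a triangle $U'\to U\to U''\to U'[1]$. Here $U'$ is a bounded complex over $\add(P)$, and $U''$ is concentrated in degrees at most $m$. The functor $R$ is bijective on all morphisms starting in $U'$. Moreover, $\Hom(U'',K[i])$ and $\Hom(RU'',RK[i])$ vanish for $i<b-m$. So $R$ is bijective on $\Hom(U,K[i])$ for $i\leq b-m-2$.

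Finally, choose $m_0$ with $K\in\mathcal K_{m_0}$, and apply this to $U=\nu^jK\in\mathcal K_{m_0-jd}$. $\square$

\begin{Lem}\label{compare}
For $L\in\Db{\Lambda_0}$ and $j\geq1$, there is a morphism $F\nu_0^jL\to\nu^jFL$ which $R$ sends to an isomorphism.
\end{Lem}

\emph{Proof.} Since $\nu P\simeq P$, the functor $\nu$ preserves the class of morphisms inverted by $R$. So by induction it suffices to treat $j=1$.

Let $\mathrm{Tr}$ denote the trace forms of Serre duality. The space $\Hom(F\nu_0L,\nu FL)$ is dual to $\Hom(FL,F\nu_0L)$, and $F$ is faithful. Therefore there is $\varphi:F\nu_0L\to\nu FL$ such that
$$\mathrm{Tr}_{FL}(\varphi\circ Fu)=\mathrm{Tr}_L(u)\quad\text{for all }u:L\to\nu_0L.$$

Let $v:P_0[i]\to\nu_0L$ be non-zero. By Serre duality, $\mathrm{Tr}_L(v\circ w)\neq0$ for some $w:L\to P_0[i]$. Hence $\varphi\circ Fv\neq0$. By the hypothesis on $F$, this means that $\Hom(P[i],\varphi)$ is injective. Its source and its target both have the dimension of $\Hom(P_0[i],L)$, because $\nu_0P_0\simeq P_0$ and $\nu P\simeq P$. So it is bijective for all $i$, and $R\varphi$ is an isomorphism. $\square$

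\subsection{Proof of Theorem \ref{D}.}

Put $\overline A=A/\rad A$, $L=\Hom_A(M_0,\overline A)$ and $K=FL$. The functors $F$ and $\nu$ induce isomorphisms between the endomorphism algebras of $P_0$, $P$ and $\nu P$. So each $R\nu^jK$ with $j\geq0$ is a twist of $\overline A$ by an automorphism of $A$, and hence isomorphic to $\overline A$. As $A$ is self-injective and not semisimple, $\Ext^i_A(\overline A,\overline A)\neq0$ for all $i\geq0$.

By Lemma \ref{lift}, for $0\leq i\leq jd-c$ there is a morphism $\nu^jK\to K[i]$ that is not killed by $R$. Composing it with the morphism of Lemma \ref{compare} shows that
$$\Hom(F\nu_0^jL,K[i])\neq0\quad\text{for }0\leq i\leq jd-c.$$

On the other hand, the cohomology of $\nu_0^jL$ lies in degrees between $-jg$ and $0$. Since $\Lambda$ has finite global dimension, there is an integer $c'$ such that $\Hom(FN,K[i])=0$ for all $i>c'$ and all simple $\Lambda_0$-modules $N$. It follows that
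$$\Hom(F\nu_0^jL,K[i])=0\quad\text{for }i>jg+c'.$$
Thus $jd-c\leq jg+c'$ for all large $j$, and so $d\leq g$. $\square$
\medskip

\emph{Remark on Theorem \ref{D}:}
Faithfulness cannot be dropped. The derived tensor product with $\Hom_A(M,M_0)$ always satisfies the other hypotheses. For the Nakayama algebra considered in Section \ref{s4}, the Auslander algebra has global dimension two, while $\End_A(A\oplus L)$ is a resolution of dominant dimension $2e$. This is why Theorem \ref{D} does not prove finiteness for all self-injective algebras.

\begin{thebibliography}{CFKKY}
\footnotesize

\bibitem[BC]{BC} D. J. Benson and J. F. Carlson, Nilpotent elements in the Green ring, \emph{J. Algebra} \textbf{104} (1986), 329--350.

\bibitem[BGMS]{BGMS} R.-O. Buchweitz, E. L. Green, D. Madsen and \O. Solberg, Finite Hochschild cohomology without finite global dimension, \emph{Math. Res. Lett.} \textbf{12} (2005), 805--816.

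\bibitem[CFKKY]{CFKKY} H. Chen, M. Fang, O. Kerner, S. Koenig and K. Yamagata, Rigidity dimension -- a homological dimension measuring resolutions of algebras by algebras of finite global dimension, arXiv:1706.08301.

\bibitem[CK]{CK} H. Chen and S. Koenig, Ortho-symmetric modules, Gorenstein algebras, and derived equivalences, \emph{Int. Math. Res. Not.} (2016), 6979--7037.

\bibitem[En]{En} H. Enomoto, A counterexample to the periodicity conjecture for finite-dimensional algebras, arXiv:2609.09732.

\bibitem[EM]{EM} H. Enomoto and R. Marczinzik, On the homological conjectures for Artin algebras, arXiv:2609.19172.

\bibitem[EO]{EO} P. Etingof and V. Ostrik, Finite tensor categories, \emph{Mosc. Math. J.} \textbf{4} (2004), 627--654.

\bibitem[Ga]{Ga} P. Gabriel, Finite representation type is open, in: \emph{Representations of algebras}, Lecture Notes in Math. \textbf{488}, Springer, 1975, 132--155.

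\bibitem[GG]{GG} R. Gordon and E. L. Green, Graded Artin algebras, \emph{J. Algebra} \textbf{76} (1982), 111--137.

\bibitem[GSS]{GSS} E. L. Green, N. Snashall and \O. Solberg, The Hochschild cohomology ring of a selfinjective algebra of finite representation type, \emph{Proc. Amer. Math. Soc.} \textbf{131} (2003), 3387--3393.

\bibitem[Ha]{Ha} D. Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. \textbf{119}, Cambridge University Press, 1988.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[Iy]{Iy} O. Iyama, Auslander correspondence, \emph{Adv. Math.} \textbf{210} (2007), 51--82.

\bibitem[Mu]{Mu} B. J. M\"uller, The classification of algebras by dominant dimension, \emph{Canad. J. Math.} \textbf{20} (1968), 398--409.

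\bibitem[OA]{OA} OpenAI, A counterexample to Tachikawa's second conjecture, preprint, 2026, github.com/openai/math.

\bibitem[Wi]{Wi} G. V. Wilson, The Cartan map on categories of graded modules, \emph{J. Algebra} \textbf{85} (1983), 390--398.

\bibitem[ZZ]{ZZ} X. Zhang and P. Zhou, The Auslander--Reiten conjecture for Igusa--Todorov algebras, arXiv:2609.14453.

\end{thebibliography}

\end{document}
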